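\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,a4wide,hyperref}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\II}{\mathbb{I}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\Qpb}{\overline{\mathbb{Q}}_p}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\sH}{\mathscr{H}}
\newcommand{\sX}{\mathscr{X}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Spa}{Spa}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ord}{ord}

\newtheorem{theorem}{Theorem}[section]
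\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Classical points on families of finite slope]{Classical points on $p$-adic families of finite slope over arbitrary number fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Serban showed that an ordinary family of Bianchi modular forms with infinitely many classical points lies over a translate of a formal torus. We extend this to families of finite slope whose classical points accumulate on the extended eigenvariety. We also give a version, uniform in the weight, for families of any dimension on semisimple groups over any number field. Finally, we show that the non-parallel alternative in Serban's theorem does occur over every number field that is neither totally real nor CM.
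\end{abstract}

\maketitle

\section{Introduction}

Classical points are dense in Hida families for $\GL_2$ over a totally real field. Once the base field $F$ has a complex place, the families have positive codimension in weight space and cusp forms exist only in special weights, so a classical point becomes an unlikely intersection. This was studied by F.~Calegari and B.~Mazur \cite{CM}, and the analogous problem for $\GL_3/\Q$ by A.~Ash, D.~Pollack and G.~Stevens \cite{APS}. As D.~Loeffler \cite{Loe} explains, one has to control the nebentypus at $p$ as well as the weight.

V.~Serban did so for ordinary families when $F$ is imaginary quadratic of class number one and $p$ splits in $F$. By \cite[Theorem 1.1]{Ser22}, a component of the support either contains the parallel weights, or has finitely many classical points, or contains a translate of a non-parallel formal torus, along which the nebentypus varies in a fixed weight. He notes that the class number hypothesis is inessential. He then asks what holds over arbitrary number fields, and whether the third possibility can be removed.

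In this paper we drop the hypotheses that the family is ordinary, that $p$ splits, and that $F$ is quadratic. A \emph{family} is either a Hida family or a Zariski closed subspace of one of the extended eigenvarieties of C.~Johansson and J.~Newton \cite{JN}. A classical point has weight $\lambda\eps$, where $\lambda$ is its \emph{algebraic weight} and $\eps$ its \emph{nebentypus}. We measure slopes on the scale that is natural near the boundary of weight space (compare \cite{LWX}). If the wild part of $\eps$ has large order $p^n$, the \emph{normalized slope} is $p^{n-1}(p-1)$ times the usual slope, and for bounded $n$ the two are comparable. Precise definitions are in Section \ref{sec:setup}. We write $F^+$ for the maximal totally real subfield of $F$.

\begin{theorem}\label{thm:curves}
Let $F$ be a number field with $F^+=\Q$, for instance any imaginary quadratic field, and let $p$ be any prime. Let $\sH$ be an irreducible one-dimensional family, ordinary or of finite slope, for $\SL_2$ or $\PGL_2$ over $F$. Then at least one of the following holds.
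\begin{enumerate}
\item The weights of $\sH$ lie in a translate of the torus $\cP$ of parallel weights by a character of finite order.
\item Each quasi-compact subset of $\sH$ contains only finitely many classical points. In particular only finitely many have normalized slope below a given bound, and there are finitely many in all if $\sH$ is ordinary.
\item The weights of $\sH$ lie in a translate of a one-dimensional formal subtorus $\cT\ne\cP$, and $\sH$ has infinitely many classical points, all with the same algebraic weight.
\end{enumerate}
If $\sH$ is ordinary, then in cases (1) and (3) its support is the whole translate.
\end{theorem}

Together with Hida's control theorem, the ordinary imaginary quadratic case gives back Serban's theorem. We deduce Theorem \ref{thm:curves} from a statement with no restriction on the field or the dimension. Let $\cC$ be a translate of a formal subtorus of weight space. We say that a point $x\in\sH$ \emph{deforms over} $\cC$ if its weight lies in $\cC$ and the part of $\sH$ above $\cC$ has dimension $\dim\cC$ at $x$. This is the largest dimension possible.

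\begin{theorem}\label{thm:main}
Let $F$ be a number field, $p$ a prime, and $H$ a connected semisimple group over $F$ that is split at the places above $p$. Let $\sH$ be a family for $H$. Let $\Sigma$ be a set of classical points contained in a quasi-compact subset of $\sH$, for instance those of normalized slope at most $s$.
\begin{enumerate}
\item There are finitely many formal subtori $\cT_i$ and characters $\xi_i$ of finite order with the following property. If $x\in\Sigma$ has weight $\lambda\eps$, then for some $i$ we have $\eps\in\xi_i\cT_i$ and $x$ deforms over $\lambda\xi_i\cT_i$.
\item Suppose that the algebraic weights occurring in $\Sigma$ are powers of a single $\Z_p^\times$-valued algebraic character. Then there are finitely many translates $\cC_j$ of formal subtori such that each $x\in\Sigma$ deforms over some $\cC_j$.
\end{enumerate}
\end{theorem}

The cosets $\xi_i\cT_i$ in (1) do not depend on $\lambda$. The hypothesis of (2) is automatic for $\SL_2$ and $\PGL_2$ when $F^+=\Q$, and for $\SL_3/\Q$. For Hida families we obtain the following answer to Serban's first question. It does not assume Hida's conjecture on their dimension.

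\begin{cor}\label{cor:hida}
Let $\sH$ be an irreducible Hida family, over any number field, with a Zariski dense set of classical points. Then its support is the Zariski closure of $\bigcup_{\lambda\in S}\lambda\xi\cT$, for one formal subtorus $\cT$, one character $\xi$ of finite order, and a set $S$ of algebraic weights of classical points. Under the hypothesis of Theorem \ref{thm:main}(2), it is the Zariski closure of a single translate of a formal subtorus.
\end{cor}

In this generality the second question has a negative answer. Let $r_1$ and $r_2$ be the numbers of real and complex places of $F$.

\begin{theorem}\label{thm:examples}
Let $F$ be neither totally real nor CM, and let $p$ be odd. For a suitable tame level there are irreducible ordinary families for $\PGL_2/F$ of the following two kinds:
\begin{enumerate}
\item a family with Zariski dense classical points whose dimension is at least $r_1+r_2$, and so exceeds the dimension $[F^+:\Q]$ of the torus of parallel weights;
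\item a one-dimensional family with infinitely many classical points, all of trivial algebraic weight.
\end{enumerate}
In particular, case (3) of Theorem \ref{thm:curves} occurs for every $F$ with $F^+=\Q$ and $[F:\Q]>2$.
\end{theorem}

The families in (2) are closed subfamilies of Hida's Hecke algebra and are not irreducible components of it. We have not been able to decide whether case (3) occurs over an imaginary quadratic field; see Remark \ref{rem:open}. Our results also do not bound the number of classical points of unbounded normalized slope.

The closest earlier work concerns power series. Their zeros at $p$-power roots of unity were described by P.~Monsky \cite{Mon} and by Serban \cite{Ser18}. Results in two variables that also let the weight vary appear in \cite{Ser22} and in work of R.~Pollack and Serban \cite{PS}. In \cite{Ser21}, Serban proves in any dimension that a formal subscheme containing points $\lambda\eps$ with $\eps$ of unbounded order contains a translate of a positive-dimensional subtorus. He applies this to Hida families over number fields, and he shows that the full Mordell--Lang statement fails for power series. Remark \ref{rem:serban} compares our results with his.

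All of these arguments use equations defined on the whole of weight space. A non-ordinary family is only locally finite over weight space, and its local equations have poles. We therefore prove a local rigidity statement, in Section \ref{sec:criterion}. A compactness argument in the spirit of \cite{Mon} gives coordinates in which the valuations of the nebentypus characters have widely separated sizes. In these coordinates one monomial of a Laurent expansion dominates, and the Artin--Rees lemma makes this uniform in the weight. Theorem \ref{thm:examples} is proved in Section \ref{sec:examples}.

\section{Setup}\label{sec:setup}

Fix an isomorphism $\Qpb\cong\mathbb{C}$, and let $v$ be the valuation on $\Qpb$ with $v(p)=1$. Let $E\subset\Qpb$ be a finite extension of $\Q_p$ containing all conjugates of $F$, with ring of integers $\cO$.

\subsection{Weights}
Let $T_0$ be the maximal compact subgroup of a split maximal torus of $\prod_{\p\mid p}H(F_\p)$. For $\SL_2$ and $\PGL_2$ it is $\cO_p^\times$, where $\cO_p=\cO_F\otimes\Z_p$. Write $T_0=\Delta\times\Phi$ with $\Delta\cong\Z_p^d$ and $\Phi$ finite. For $E$ large enough, weight space is a finite union of closed pieces, indexed by the characters of $\Phi$. Each piece is isomorphic to
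$$\cW=\Spa(\Lambda,\Lambda)^{\mathrm{an}},\qquad \Lambda=\cO[[\Delta]].$$
We work over one piece and restrict all characters to $\Delta$. The space $\cW$ is quasi-compact. It consists of the open unit polydisc together with a boundary in characteristic $p$.

By a \emph{point} we always mean a point with values in a finite extension of $E$ inside $\Qpb$. Dimensions are those of rigid generic fibres. The points of $\cW$ are the continuous characters $\kappa:\Delta\to\Qpb^\times$. We call $\kappa$ \emph{arithmetic} if $\kappa=\lambda\eps$, with $\lambda$ the restriction of an algebraic character and $\eps$ of finite order. This decomposition is unique, and $\lambda$ takes values in $\cO^\times$.

A \emph{formal subtorus} is the group $\cT$ of characters that are trivial on a given direct summand of $\Delta$. Its translates are open polydiscs. A \emph{torsion coset} is a translate by a character of finite order. The product of two formal subtori is the formal subtorus attached to the intersection of the two summands.

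The topology of $\cW$ has a basis of \emph{rational subsets}
\begin{equation}\label{eq:rational}
V=\{|g_1|,\dots,|g_q|\le|g_0|\neq0\},
\end{equation}
where $g_0,\dots,g_q\in\Lambda$ generate an open ideal \cite{Hub}. The ring $R_V$ of functions on $V$ is the completion of $\Lambda[1/g_0]$, for the topology in which $\Lambda[g_1/g_0,\dots,g_q/g_0]$ is open and carries the $\m_\Lambda$-adic topology. This ring is Noetherian.

\subsection{Families}
Fix a tame level. Johansson and Newton \cite[Theorem A and Section 4]{JN} construct an adic space $w:\sX\to\cW$ whose generic fibre is Hansen's eigenvariety for $\mathrm{Res}_{F/\Q}H$. We use two features of their construction. First, $\sX$ is glued from affinoids that are finite over affinoid open subsets of $\cW$. Second, $\sX$ is finite over the Fredholm hypersurface of a controlling Hecke operator $U$. Thus the map $(w,U^{-1}):\sX\to\mathbb{A}^1_{\cW}$ is finite.

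A \emph{family of finite slope} is a Zariski closed subspace of $\sX$. The \emph{normalized slope} of a point $x$ of weight $\kappa$ is $v(U(x))/v(\kappa)$, where
$$v(\kappa)=\min\Big(1,\ \min_{\delta\in\Delta}v(\kappa(\delta)-1)\Big).$$

An \emph{ordinary family}, or Hida family, is a space $\Spa(\II,\II)^{\mathrm{an}}$, where $\II$ is a reduced $\cO$-flat quotient of a (nearly) ordinary Hecke algebra $\TT$ as in \cite{Hid93,Hid94}. We only use that $\II$ is a finite $\Lambda$-algebra. The \emph{support} $\cV$ of the family is the zero set of $\ker(\Lambda\to\II)$. It is also the set of weights of its points. For ordinary families, Zariski closures are taken in $\Spec\II$ and $\Spec\Lambda$.

We call a family \emph{irreducible} if its generic fibre is geometrically irreducible. For $E$ large enough, the irreducible components of $\Spec\TT[1/p]$ give such families \cite{Con}.

\begin{lemma}\label{lem:families}
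Let $\sH$ be a family.
\begin{enumerate}
\item $\sH$ is covered by open affinoids $\Spa B$ with $B$ finite over $R_V$, for rational subsets $V\subset\cW$.
\item An ordinary family is quasi-compact. In a family of finite slope, the points of normalized slope at most $s$ lie in a quasi-compact subset.
\item If $\sH$ is ordinary and one of its points deforms over $\cC$, then $\cC\subset\cV$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (1) follows from the descriptions above. An ordinary family is finite over $\cW$, hence quasi-compact. For the rest of (2), take $s$ to be an integer. Put $Y_0=p$ and $Y_i=[\delta_i]-1$ for a basis $(\delta_i)$ of $\Delta$. Then $\cW$ is covered by the $d+1$ rational subsets on which one of the $|Y_i|$ is maximal. Over the $i$-th of them, the condition $|U^{-1}Y_i^s|\le1$ defines the preimage of an affinoid under a finite map. These preimages contain the points in question.

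In (3), the weight map is finite, so $\cV\cap\cC$ is a closed analytic subset of full dimension in the polydisc $\cC$. It therefore equals $\cC$.
\end{proof}

\subsection{Classical points}
A point is \emph{classical} if it has arithmetic weight $\lambda\eps$ and comes from a cuspidal automorphic representation that is cohomological of highest weight $\lambda$.

For $\SL_2$ and $\PGL_2$, write $\lambda(t)=\prod_\tau\tau(t)^{k_\tau}$, where $\tau$ runs over the embeddings of $F$. By purity and the rationality of cuspidal cohomology \cite[Lemme 4.9 and Th\'eor\`eme 3.13]{Clo}, a classical point satisfies $k_{c\tau}=k_\tau$ for every complex conjugation $c\in\mathrm{Gal}(\overline{\Q}/\Q)$. Hence $k_\tau$ depends only on $\tau|_{F^+}$, and $\lambda$ factors through the norm $N_{F/F^+}$. The torus $\cP$ of \emph{parallel weights} is the formal subtorus attached to the saturation of $\Delta\cap\ker N_{F/F^+}$ in $\Delta$. It has dimension $[F^+:\Q]$ and contains a positive power of each such $\lambda$.

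If $F^+=\Q$, then $\lambda$ is a power of $N_{F/\Q}$. For $\SL_3/\Q$, purity says that $\lambda$ is a power of the highest root. In both cases the hypothesis of Theorem \ref{thm:main}(2) holds.

\section{Algebraic criterion}\label{sec:criterion}

We phrase compactness arguments with an ultrafilter $\cU$ on a set $\Sigma$. A property holds for \emph{almost all} $x\in\Sigma$ if it holds on a set belonging to $\cU$, and limits are taken along $\cU$. A function on $\Sigma$ with finitely many values is constant for almost all $x$. A function with values in a compact Hausdorff space has a limit.

Let $\cC$ be a translate of a formal subtorus and let $\kappa\in\cC\cap V$. We say that $f\in R_V$ \emph{vanishes on $\cC$ near $\kappa$} if the germ of $f|_{\cC}$ at $\kappa$ is zero. Since $\cC$ is a polydisc, it suffices that $f$ vanish on a neighbourhood of $\kappa$ in $\cC(E')$, for one finite extension $E'$ of $E$ containing the values of $\kappa$.

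\begin{prop}\label{prop:local}
Let $V\subset\cW$ be a rational subset, let $\kappa_x=\lambda_x\eps_x$ for $x\in\Sigma$ be arithmetic points of $V$, and let $\cU$ be an ultrafilter on $\Sigma$. Put
$$\mathfrak{j}=\{f\in R_V: f(\kappa_x)=0\text{ for almost all }x\}.$$
\begin{enumerate}
\item There is a torsion coset $\xi\cT$ such that, for almost all $x$, we have $\eps_x\in\xi\cT$ and every $f\in\mathfrak{j}$ vanishes on $\lambda_x\xi\cT$ near $\kappa_x$.
\item Suppose that the $\lambda_x$ are powers of a $\Z_p^\times$-valued algebraic character $\lambda_0$. Then there is a translate $\cC$ of a formal subtorus such that, for almost all $x$, we have $\kappa_x\in\cC$ and every $f\in\mathfrak{j}$ vanishes on $\cC$ near $\kappa_x$.
\end{enumerate}
\end{prop}

We first deduce the results of the introduction.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Write $\kappa_x=\lambda_x\eps_x$ for the weight of $x\in\Sigma$. For a torsion coset $\xi\cT$, let $\Sigma(\xi\cT)$ be the set of $x$ that deform over $\lambda_x\xi\cT$. Such $x$ have $\eps_x\in\xi\cT$. Suppose that no finite number of these sets cover $\Sigma$. Then their complements have the finite intersection property, so they all belong to one ultrafilter $\cU$. We reach a contradiction by showing that some $\Sigma(\xi\cT)$ belongs to $\cU$.

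By quasi-compactness, almost all $x$ lie in a single affinoid $\Spa B$ as in Lemma \ref{lem:families}(1). The set
$$J=\{b\in B: b(x)=0\text{ for almost all }x\}$$
is a prime ideal, and its preimage in $R_V$ is the ideal $\mathfrak{j}$ of Proposition \ref{prop:local}. Since $B/J$ is finite over the Noetherian domain $R_V/\mathfrak{j}$, there is $g\in R_V\setminus\mathfrak{j}$ such that $(B/J)[1/g]$ is free over $(R_V/\mathfrak{j})[1/g]$.

Let $\xi\cT$ be given by Proposition \ref{prop:local}(1), and put $\cC_x=\lambda_x\xi\cT$. For almost all $x$, the finitely generated ideal $J$ vanishes at $x$, we have $g(\kappa_x)\neq0$, and $\mathfrak{j}$ vanishes on $\cC_x$ near $\kappa_x$. Fix such an $x$. Over a finite extension of $E$, choose a closed polydisc $D\subset\cC_x\cap V$ of dimension $\dim\cC_x$ around $\kappa_x$, so small that $\mathfrak{j}$ vanishes and $g$ is invertible on it. Then the base change of $B/J$ to $D$ is finite and free over the ring of functions on $D$. It therefore defines a space of pure dimension $\dim\cC_x$. This space contains $x$ and lies in the part of $\sH$ above $\cC_x$. So almost all $x$ deform over $\cC_x$, which is the desired contradiction.

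Part (2) is proved in the same way. One uses the sets of points that deform over a given translate, and takes every $\cC_x$ to be the translate $\cC$ of Proposition \ref{prop:local}(2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:curves}]
Suppose that a quasi-compact subset contains infinitely many classical points. They have infinitely many weights, by Lemma \ref{lem:families}(1). By Theorem \ref{thm:main}(2), one of them, of weight $\lambda\eps$, deforms over a translate $\cC=\lambda\eps\cT$ with $\dim\cT\ge1$. Since $\sH$ is an irreducible curve, $\dim\cT=1$ and all points of $\sH$ lie above $\cC$.

If $\cT=\cP$, then $\lambda\eps$ has finite order modulo $\cP$. As $\cP$ is a direct factor of the group of characters, we are in case (1). Otherwise $\cT\cap\cP$ is finite. If $\lambda'\eps'$ is the weight of another classical point, then a positive power of $\lambda'/\lambda$ lies in $\cT\cap\cP$. Hence $\lambda'=\lambda$, and we are in case (3). The remaining assertions follow from parts (2) and (3) of Lemma \ref{lem:families}.
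\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:hida}]
The ring $\II$ is a domain, and finitely many sets $\Sigma(\xi\cT)$ cover the classical points. So one of these sets is Zariski dense. Let $S$ be the set of its algebraic weights. By Lemma \ref{lem:families}(3), the support contains $\lambda\xi\cT$ for all $\lambda\in S$. Conversely, an element of $\Lambda$ that vanishes on all these translates vanishes on $\Sigma(\xi\cT)$, and so maps to zero in $\II$. The last assertion follows in the same way from Theorem \ref{thm:main}(2).
\end{proof}

\begin{remark}\label{rem:serban}
For a general formal subscheme of weight space, the translates $\lambda\xi_i\cT_i$ of Theorem \ref{thm:main}(1) cannot be replaced by finitely many, even if points with nebentypus of bounded order are discarded. Indeed, \cite[Proposition 2.11]{Ser21} gives a formal curve $Z\subset\widehat{\mathbb{G}}_m^2$ whose algebraic weights are not covered by finitely many lines. Any finite union of translates of subtori contained in $Z\times\widehat{\mathbb{G}}_m$ then misses the whole fibre $\{\lambda\}\times\widehat{\mathbb{G}}_m$ for some algebraic $\lambda\in Z$. Finitely many translates are asserted to suffice in Theorem 2.9 of the arXiv version of \cite{Ser21}, so that statement needs to be amended. Our proof uses only that the weights are arithmetic, and it supplies a substitute for such weights.
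\end{remark}

We now turn to Proposition \ref{prop:local}. The first step is to choose coordinates adapted to the nebentypus characters.

\begin{lemma}\label{lem:basis}
Let $\eps_x$ for $x\in\Sigma$ be characters of finite order of $\Delta\cong\Z_p^d$, and let $\cU$ be an ultrafilter on $\Sigma$. There are a basis $\delta_1,\dots,\delta_d$ of $\Delta$ and an integer $0\le r\le d$ with the following properties, where $p^{n_i(x)}$ denotes the order of $\eps_x(\delta_i)$.
\begin{enumerate}
\item $n_i(x)\to\infty$ for $i\le r$, and $n_i(x)-n_{i+1}(x)\to\infty$ for $i<r$.
\item For $i>r$, the value $\eps_x(\delta_i)$ is constant for almost all $x$.
\end{enumerate}
\end{lemma}
\begin{proof}
We argue by induction on $d$. Let $p^{n(x)}$ be the order of $\eps_x$. If $n(x)$ does not tend to infinity, then it is bounded on a set in $\cU$. In that case $\eps_x$ is constant for almost all $x$, and we take $r=0$.

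Otherwise write $\eps_x(\delta)=\zeta_x^{\ell_x(\delta)}$, with $\zeta_x$ of order $p^{n(x)}$ and $\ell_x:\Delta\to\Z_p$ a surjective homomorphism. The space of such homomorphisms is compact, so the $\ell_x$ have a surjective limit $\ell$. Choose $\delta_1$ with $\ell(\delta_1)=1$. For each $N\ge1$ and almost all $x$ we have $n(x)\ge N$ and $\ell_x\equiv\ell\pmod{p^N}$. Then $\eps_x(\delta_1)$ has order $p^{n(x)}$, while the restriction of $\eps_x$ to $\ker\ell$ has order at most $p^{n(x)-N}$. Now apply the induction hypothesis to $\ker\ell$.
\end{proof}

Next we introduce a ring of Laurent series. Let $\varpi$ be a uniformizer of $\cO$, let $\mathbb{F}=\cO/\varpi$, and let $\nu$ be the multiple of $v$ with $\nu(\varpi)=1$. Let $A=\cO[[\Delta]]$ be a second copy of the Iwasawa algebra, which will record the algebraic weight. Write $\m$ for its maximal ideal and $\ord$ for the $\m$-adic order, with $\ord0=\infty$.

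Fix integers $r,m\ge1$. For $e\in\Z\times\Z_{\ge0}^{r-1}$ put $|e|'=e_2+\dots+e_r$. Define
\begin{equation}\label{eq:ring}
\cR_m=\Big\{\sum_e c_eX_1^{e_1}\cdots X_r^{e_r}\ :\ c_e\in A,\quad e_1+m(|e|'+\ord c_e)\ge0\text{ for all }e\Big\}.
\end{equation}
This is a subring of $\varprojlim_t\,(A/\m^t)((X_1))[[X_2,\dots,X_r]]$ containing $A[[X_1,\dots,X_r]]$. The ideal $X_1^N\cR_m$ is defined by the same inequality with $N$ in place of $0$. It follows that $\cR_m$ is $X_1$-adically complete and separated, and that
\begin{equation}\label{eq:small}
(\m,X_2,\dots,X_r)\subset X_1^m\cR_m.
\end{equation}

Let $\lambda$ be a point of $\cW$ and let $z\in\Qpb^{\,r}$. Call the pair $(\lambda,z)$ \emph{admissible} if $\lambda\equiv1\pmod\varpi$ and
$$0<m\nu(z_1)<\nu':=\min(1,\nu(z_2),\dots,\nu(z_r)).$$
This is an open condition. For such a pair and $f\in\cR_m$, put $f(\lambda,z)=\sum_e\lambda(c_e)z^e$. If $c_e\ne0$ and $t=|e|'+\ord c_e$, the term indexed by $e$ has valuation at least
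$$(e_1+mt)\,\nu(z_1)+t\,(\nu'-m\nu(z_1)).$$
Both summands are non-negative, and their sum is below a given bound for only finitely many $e$. So the series converges, and evaluation at $(\lambda,z)$ is a ring homomorphism on $\cR_m[1/X_1]$. It is integral on $\cR_m$, and hence continuous for the $X_1$-adic topology.

The following estimate is the heart of the proof. Its constant does not depend on $\lambda$.

\begin{lemma}\label{lem:dominant}
Let $f=\sum c_eX^e\in\cR_m$. There is a constant $C>m$ with the following property. Let $\lambda:\Delta\to\cO^\times$ be a continuous character such that not all $\lambda(c_e)$ vanish. Let $z\in\Qpb^{\,r}$, put $\nu_i=\nu(z_i)$ and $\nu_{r+1}=1$, and suppose that
\begin{equation}\label{eq:separated}
0<C\nu_i\le\nu_{i+1}\qquad(1\le i\le r).
\end{equation}
Then $(\lambda,z)$ is admissible and $f(\lambda,z)\ne0$.
\end{lemma}
\begin{proof}
Admissibility holds because $C>m$ and $\Delta$ is pro-$p$. Let $I\subset A$ be the ideal generated by the $c_e$. By the Artin--Rees lemma there is $t_0\ge0$ with $I\cap\m^t\subset\m^{t-t_0}I$ for all $t\ge t_0$. Write $\lambda(I)=\varpi^\mu\cO$ and put $b_e=\varpi^{-\mu}\lambda(c_e)\in\cO$. Then $\nu(b_e)\ge\ord c_e-t_0$. So whenever $b_e\neq0$, \eqref{eq:ring} gives
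\begin{equation}\label{eq:poles}
e_1\ge-m\big(|e|'+\nu(b_e)+t_0\big).
\end{equation}

The set $\Omega_\lambda=\{e:b_e\in\cO^\times\}$ is non-empty. Order exponents lexicographically, comparing $e_r$ first and $e_1$ last. By \eqref{eq:poles}, $\Omega_\lambda$ has a least element $a$. The set $\Omega_\lambda$ is determined by the map
$$I/\m I\to\mathbb{F},\qquad c\mapsto\varpi^{-\mu}\lambda(c)\bmod\varpi.$$
This is a map between finite sets, so only finitely many $a$ arise as $\lambda$ varies. Choose $M$ with $\sum_i|a_i|\le M$ for all of them, and take
$$C>m+M+mM+mt_0.$$

We claim that $b_az^a$ has strictly smaller valuation than every other term $b_ez^e$. This implies the lemma. Let $e\ne a$ with $b_e\ne0$, and put $e_{r+1}=\nu(b_e)\in\Z_{\ge0}$ and $a_{r+1}=0$. The difference of the two valuations is
$$\eta=\sum_{i=1}^{r+1}(e_i-a_i)\nu_i.$$
Let $j$ be the largest index with $e_j\ne a_j$. Then $e_j\ge a_j+1$. This is clear if $j=r+1$, and otherwise it holds because $e\in\Omega_\lambda$ and $a$ is least. If $j=1$, then $\eta>0$. If $j\ge2$, we bound $e_1$ by \eqref{eq:poles} and find
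$$\eta\ge\sum_{i=2}^{j}(e_i-a_i)(\nu_i-m\nu_1)-(a_1+m|a|'+mt_0)\nu_1.$$
All the factors $\nu_i-m\nu_1$ here are positive. For $2\le i<j$ they are at most $\nu_{j-1}$, and $e_i-a_i\ge-a_i$. Since also $\nu_1\le\nu_{j-1}$, we obtain
$$\eta\ge\nu_j-(m+M+mM+mt_0)\nu_{j-1},$$
which is positive by \eqref{eq:separated}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:local}]
Take $\delta_1,\dots,\delta_d$ and $r$ from Lemma \ref{lem:basis}. Let $\cT$ be the formal subtorus of characters trivial on $\delta_{r+1},\dots,\delta_d$. Its points are the characters $\chi_z$ with $\chi_z(\delta_i)=1+z_i$ for $i\le r$. Define $\xi$ by letting $\xi(\delta_i)$ be $1$ for $i\le r$, and the constant value of $\eps_x(\delta_i)$ for $i>r$. For almost all $x$ we have
$$\eps_x=\xi\chi_{z(x)},\qquad z_i(x)=\eps_x(\delta_i)-1,\qquad v(z_i(x))=\frac1{p^{n_i(x)-1}(p-1)}\quad(i\le r).$$
Since $\mathfrak{j}$ is finitely generated, and the translates that we construct do not depend on $f$, it suffices to treat one $f\in\mathfrak{j}$ at a time.

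\emph{Step 1: Laurent expansions.} Suppose that $r\ge1$. In forming $A$ and $\cR_m$ we replace $\cO$ by the ring of integers of $E(\xi)$. By Lemma \ref{lem:basis}(1), for any given $C$ the point $z(x)$ satisfies \eqref{eq:separated} for almost all $x$. In particular, for any given $m$ the pair $(\lambda_x,z(x))$ is admissible for almost all $x$.

Consider the continuous homomorphism
$$\iota:\Lambda\to A[[X_1,\dots,X_r]],\qquad[\delta]\mapsto[\delta]\,\xi(\delta)\,\chi_X(\delta).$$
It satisfies $\iota(g)(\lambda,z)=g(\lambda\xi\chi_z)$. We extend it to $R_V$, with $V$ as in \eqref{eq:rational}. Let $\bar g_i\in\mathbb{F}[[X_1]]$ be the reduction of $\iota(g_i)$ modulo $(\m,X_2,\dots,X_r)$. The open ideal $(g_0,\dots,g_q)$ contains a power of $[\delta_1]-1$, which reduces to a power of $X_1$. So the $\bar g_i$ are not all zero. Let $h$ be the least of their orders of vanishing, and put $m=h+1$. By \eqref{eq:small},
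$$\iota(g_i)\in X_1^{h}(u_i+X_1\cR_m),$$
where each $u_i\in\cO$ is zero or a unit, and at least one is a unit.

At an admissible pair, $\iota(g_i)$ has valuation $h\nu(z_1)$ if $u_i$ is a unit, and larger valuation otherwise. Take the pair to be $(\lambda_x,z(x))$ for a suitable $x$. Since $\kappa_x\in V$, we see that $u_0$ is a unit. Hence $\iota(g_0)$ is $X_1^h$ times a unit of $\cR_m$, and $\iota(g_i)/\iota(g_0)\in\cR_m$ for all $i$. Moreover $\iota(\m_\Lambda)\subset X_1\cR_m$. By completeness, $\iota$ extends to a continuous homomorphism $R_V\to\cR_m[1/X_1]$. It also follows that $\lambda\xi\chi_z\in V$ for every admissible pair $(\lambda,z)$, and that
\begin{equation}\label{eq:eval}
\iota(f)(\lambda,z)=f(\lambda\xi\chi_z)\qquad(f\in R_V).
\end{equation}
Indeed, both sides are continuous in $f$ and agree on the dense subring $\Lambda[1/g_0]$.

\emph{Step 2: proof of (1).} If $r=0$, then $\cT$ is trivial and there is nothing to prove. Let $r\ge1$ and $f\in\mathfrak{j}$. Choose $N$ with $X_1^N\iota(f)=\sum c_eX^e\in\cR_m$. By \eqref{eq:eval}, this series vanishes at $(\lambda_x,z(x))$ for almost all $x$. Lemma \ref{lem:dominant} therefore shows that, for almost all $x$,
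\begin{equation}\label{eq:allzero}
\lambda_x(c_e)=0\quad\text{for all }e.
\end{equation}
By \eqref{eq:eval} again, $f(\lambda_x\xi\chi_z)=0$ whenever $(\lambda_x,z)$ is admissible. Admissibility is an open condition, so (1) follows.

\emph{Step 3: proof of (2).} If $\lambda_x$ equals a fixed $\lambda$ for almost all $x$, take $\cC=\lambda\xi\cT$. Otherwise $\lambda_x$ takes infinitely many values on each set in $\cU$. The group $\lambda_0^2(\Delta)$ is then a non-trivial pro-$p$ group of squares in $\Z_p^\times$, so it is isomorphic to $\Z_p$. Hence $\ker\lambda_0^2$ defines a one-dimensional formal subtorus $\cP_0$ containing $\lambda_0^2$. There is $\lambda_1\in\{1,\lambda_0\}$ with $\lambda_x\in\lambda_1\cP_0$ for almost all $x$. Put $\cC=\lambda_1\xi\cP_0\cT$, and let $f\in\mathfrak{j}$.

Suppose that $r\ge1$. By \eqref{eq:allzero}, each $c_e$ has infinitely many zeros on $\lambda_1\cP_0$. By Weierstrass preparation it vanishes there identically. Thus $f(\lambda\xi\chi_z)=0$ for all admissible $(\lambda,z)$ with $\lambda\in\lambda_1\cP_0$. The multiplication map $\cP_0\times\cT\to\cP_0\cT$ is surjective on Lie algebras, so it is open on points over any finite extension of $E$. Therefore $f$ vanishes on $\cC$ near $\kappa_x$ for almost all $x$.

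Finally suppose that $r=0$, and put $E'=E(\xi)$. Almost all $\kappa_x$ lie in the subset of $\cC(E')$ defined by $|g_i|\le|g_0|$ for all $i$. This subset is compact. It is contained in $V$, because the $g_i$ have no common zero in $\cC(E')$. So the $\kappa_x$ have a limit $\kappa\in\cC\cap V$. On a small disc around $\kappa$ in the curve $\cC$, the function $f$ is a convergent power series in one variable whose zeros accumulate at $\kappa$. It therefore vanishes on that disc, which contains almost all $\kappa_x$.
\end{proof}

\section{Explicit examples}\label{sec:examples}

We construct the families of Theorem \ref{thm:examples} by automorphic induction. Dihedral families are well known (see \cite{Hid94,CM}). The point is that over a field that is not CM, Hecke characters of finite order can fill a larger torus than the algebraic infinity types do. For $\GL_1$ this is discussed in \cite[Section 8.4]{CM} and \cite{Loe}.

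\begin{proof}[Proof of Theorem \ref{thm:examples}]
Each infinite place of $F^+$ has at least one place of $F$ above it. If each has exactly one, then $F$ is totally real or CM. Hence
\begin{equation}\label{eq:places}
r_1+r_2>[F^+:\Q]=\dim\cP.
\end{equation}

Choose an imaginary quadratic field $K\not\subset F$ in which $p=\wp\bar\wp$ splits. Put $L=FK$, and let $\sigma$ generate $\mathrm{Gal}(L/F)$. Choose a unitary Hecke character $\psi_0$ of $K$ whose archimedean component is $z/|z|$ and whose restriction to the ideles of $\Q$ is the quadratic character of $K/\Q$. Such a character exists because the two prescriptions agree on $\mathbb{R}^\times$. It corresponds to a CM newform of weight two and trivial character. The numbers $\psi_{0,\wp}(p)$ and $\psi_{0,\bar\wp}(p)$ have valuations $-\frac12$ and $\frac12$ in some order. We label the primes so that the first has valuation $-\frac12$. Put $\psi=\psi_0\circ N_{L/K}$.

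The primes $\wp$ and $\bar\wp$ identify $(\cO_L\otimes\Z_p)^\times$ with $\cO_p^\times\times\cO_p^\times$, and $\sigma$ swaps the factors. Since $L$ is totally imaginary, Dirichlet's unit theorem shows that $\mathcal{E}=\{u/u^\sigma:u\in\cO_L^\times\}$ has rank
$$([F:\Q]-1)-(r_1+r_2-1)=r_2.$$
Map $\mathcal{E}$ to the first factor $\cO_p^\times$ and project to $\Delta$. The saturation of the $\Z_p$-span of the image has rank at most $r_2$. It defines a formal subtorus $\cT$ with $\dim\cT\ge r_1+r_2$.

Let $\eps\in\cT$ have finite order, and extend it trivially on $\Phi$. The character $(a,b)\mapsto\eps(a/b)$ of $(\cO_L\otimes\Z_p)^\times$ is trivial on $\cO_L^\times$. It therefore extends to a Hecke character $\theta$ of $L$ of finite order, unramified outside $p$. Put $\chi=\theta/\theta^\sigma$. This character is trivial on the ideles of $F$, and it restricts to $\eps^2$ on the first factor $\cO_p^\times$.

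Let $\pi_\eps$ be the automorphic induction of $\psi\chi$ to $\GL_2/F$ \cite[Section 12]{JL}. It has trivial central character. It is cuspidal, because $(\psi\chi)^\sigma=(\psi\chi)^{-1}\neq\psi\chi$. Its archimedean components are those of the base change of a form of weight two, so it is cohomological with trivial coefficients. Its conductor away from $p$ does not depend on $\eps$.

Let $\p\mid p$ be a prime of $F$, with uniformizer $\varpi_\p$ and residue field of order $q_\p$. Let $\mathfrak{P}$ be the prime of $L$ above $\p$ and $\wp$. Then $\pi_{\eps,\p}$ is the principal series attached to $(\psi\chi)_{\mathfrak{P}}$ and its inverse. It has a refinement with $U_\p$-eigenvalue $q_\p^{1/2}(\psi\chi)_{\mathfrak{P}}(\varpi_\p)$. This is a $p$-adic unit, by the choice of $\wp$ and because $\chi$ has finite order. So $\pi_\eps$ is nearly ordinary, and it gives a classical point of a Hecke algebra $\TT$ of fixed tame level. The weight of this point is $\xi\eps^{\pm2}$. Here $\xi$ is a fixed character of finite order coming from $\psi$, and the sign depends only on conventions. The torsion subgroup of $\cT$ is divisible, so every character of finite order in $\xi\cT$ arises in this way.

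Let $\cT_1\subset\cT$ be any formal subtorus, and enlarge $E$ to contain the values of $\xi$. The characters of finite order are Zariski dense in $\xi\cT_1$. Hence the closure in $\Spec\TT$ of the points constructed above $\xi\cT_1$ is finite and surjective over $\xi\cT_1$. One of its irreducible components has support $\xi\cT_1$, and the constructed points are dense in that component. After enlarging $E$ again we may take it to be geometrically irreducible. With $\cT_1=\cT$ this proves (1).

For (2), use \eqref{eq:places} to choose a one-dimensional $\cT_1\subset\cT$ that is not contained in $\cP$. Then $\cT_1\cap\cP$ is finite. If a classical point has weight $\lambda\eps\in\xi\cT_1$, then a positive power of $\lambda$ lies in $\cT_1\cap\cP$, so $\lambda=1$. The last assertion of the theorem follows, since a field of degree greater than two with $F^+=\Q$ is neither totally real nor CM.
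\end{proof}

\begin{remark}\label{rem:open}
Let $F$ be imaginary quadratic. Then $\mathcal{E}$ is infinite and has finite image under $N_{L/K}$, so the construction gives only $\cT=\cP$.

When $p$ splits, some tori can be excluded from case (3) of Theorem \ref{thm:curves} for components of the cuspidal ordinary Hecke algebra. Suppose that $\cT=\{(\chi^a,\chi^b)\}$ for distinct integers $a,b\ge0$. Then the support would contain arithmetic weights that are dominant but not parallel, contradicting \cite[Corollary 2.3]{Ser22}. A translate of a torus of irrational slope through a classical weight contains no such weights. So this argument does not settle Serban's second question, which we leave open for imaginary quadratic fields.
\end{remark}

\end{document}
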